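\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Er}{\mathscr{E}}
\newcommand{\Gr}{\mathscr{G}}
\newcommand{\Hr}{\mathscr{H}}
\newcommand{\Nr}{\mathscr{N}}
\newcommand{\Vr}{\mathscr{V}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\lamess}{\lambda_{\mathrm{ess}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Sharp eigenvalue comparison and Weyl asymptotics]{Sharp eigenvalue comparison and Weyl asymptotics for discrete Laplacians}
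\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{05C63, 34L20, 47A10, 47A63, 15A42}
\keywords{discrete Laplacian, curvature comparison, majorization, essential spectrum, Weyl asymptotics}

\begin{abstract}
Bonnefont and Gol\'enia showed that stronger weak-curvature growth raises the bottom of the spectrum of a weighted graph. We extend this comparison to all the eigenvalues below the essential spectrum, under a weaker curvature condition. Given a non-decreasing bound on the sizes of the spheres, one explicit model minimizes the product of the first $N$ eigenvalues for every $N$. The termwise comparison with this model is false, and we compute the exact infimum of each eigenvalue instead. We also determine the reference graphs for which the bottom of the essential spectrum can be compared. As an application, we prove Weyl asymptotics for a class of simple graphs of polynomial growth, up to a sharp threshold.
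\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Curvature comparison replaces a spectral problem on a complicated space by a problem on a half-line. The prototype is Cheng's theorem \cite{Ch} on the first eigenvalue of a geodesic ball. On a graph, the inner and outer degrees of the vertices take the place of the curvature. Comparison theorems are known for the bottom of the spectrum \cite{Ur,KLW,BG}, for its top \cite{BHJ}, for the bottom of the essential spectrum \cite{BG} and for the volume \cite{AS}. Here we compare the whole sequence of eigenvalues below the essential spectrum.

The statements need a little notation. Let $\Gr$ be a locally finite weighted graph, divided into finite spheres $S_n$. We write $\deg_+(x)$ and $\deg_-(x)$ for the weighted degrees of $x\in S_n$ towards $S_{n+1}$ and $S_{n-1}$. The min-max values of the Laplacian are $\lambda_1(\Gr)\leq\lambda_2(\Gr)\leq\dots$, and $\lamess(\Gr)$ is the bottom of its essential spectrum. Let $\Hr$ be a second such graph. In the terminology of Bonnefont and Gol\'enia, $\Gr$ has \emph{stronger weak-curvature growth} than $\Hr$ if
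\begin{equation}\label{e:weak}
\deg_+(x)\geq\deg_+^\Hr(y)\quad\mbox{and}\quad \deg_+(x)\deg_-^\Hr(y)\geq\deg_-(x)\deg_+^\Hr(y)
\end{equation}
for all $n$, all $x\in S_n$ and all $y\in S_n^\Hr$. Improving on Keller, Lenz and Wojciechowski \cite[Theorem 4]{KLW}, they prove in \cite[Theorem 10.4]{BG} that \eqref{e:weak} implies $\lambda_1(\Gr)\geq\lambda_1(\Hr)$. They also obtain $\lamess(\Gr)\geq\lamess(\Hr)$ if the vertex weights of $\Hr$ are bounded away from zero, or if $\Hr$ is weakly spherically symmetric and has infinite measure.

We work under an integrated form of \eqref{e:weak}, written $\Gr\succeq\Hr$, which is strictly weaker. Let $\mu_n$ be the measure of the $n$-th sphere of $\Hr$, and $c_n$ the total weight of the edges joining it to the next sphere. Suppose that $\#S_n\leq s_n$. Our results are the following.

\begin{itemize}
\item Let $(s_n)$ be non-decreasing, and let the model $\Hr^s$ consist of $s_k-s_{k-1}$ copies of the half-line $\{k,k+1,\dots\}$ with weights $\mu_n$ and $c_n$, for each $k$. Our main result, Theorem \ref{t:product}, is that
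\begin{equation}\label{e:main}
\prod_{j=1}^N\lambda_j(\Gr)\geq\prod_{j=1}^N\lambda_j(\Hr^s)\quad\mbox{for all }N\geq1.
\end{equation}
The model itself satisfies the hypotheses, so all these bounds are attained at once. The case $N=1$ gives $\lambda_1(\Gr)\geq\lambda_1(\Hr)$.
\item The inequality $\lambda_2(\Gr)\geq\lambda_2(\Hr^s)$ can fail by an arbitrarily large factor. For every $j$, we compute the best lower bound for $\lambda_j(\Gr)$, see Theorem \ref{t:single}.
\item The inequality $\lamess(\Gr)\geq\lamess(\Hr)$ holds for all $\Gr\succeq\Hr$ if and only if $\sum\mu_n=\infty$, or $\sum1/c_n<\infty$, or $\lamess(\Hr)=0$. The curvature condition is only needed outside a ball, see Theorem \ref{t:ess}.
\item Consider simple graphs with degrees of order $n^\gamma$, $\gamma>2$, spheres of size $O(n^{d-1})$ and a slight outward drift. We show that the eigenvalues are asymptotic to the ordered degrees if $2d<\gamma(\gamma+1)$, and that this can fail otherwise. Theorem \ref{t:weyl} gives the precise hypotheses.
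\end{itemize}

The lower bounds for higher eigenvalues in \cite[Corollary 4.5 and Proposition 5.4]{BG} amount to discarding a whole ball. We know of no earlier sharp comparison beyond the first eigenvalue under \eqref{e:weak}. The Weyl asymptotics of \cite[Theorem 4.11]{BG} and of \cite{Go,BGK,KMP} rest on a form inequality between the Laplacian and the degree. No graph covered by Theorem \ref{t:weyl} satisfies that inequality, see Remark \ref{r:sparse}.

The proof in \cite{BG} couples two Markov chains. We instead bound the energy from below by that of a vector-valued half-line whose consecutive sites are linked by contractions. The maximum principle then replaces the contractions by co-isometries. This last device comes from Nelson's proof of von Neumann's inequality \cite{Ne}; we apply it to exterior powers. Counting eigenvalues by cutting a half-line into intervals is classical for Hardy operators, e.g., \cite{EEH}.

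Section \ref{s:not} fixes the notation. The curvature condition and the reduction to a half-line are in Section \ref{s:curv}. Section \ref{s:eig} contains the comparison of the eigenvalues and its optimality. The essential spectrum is treated in Section \ref{s:ess}, and the Weyl asymptotics in Section \ref{s:weyl}.

\section{Notation}\label{s:not}

\subsection{The Laplacian and its min-max values}
A \emph{graph} $\Gr=(\Vr,\Er,m)$ consists of a countable set $\Vr$, a symmetric function $\Er\geq0$ on $\Vr\times\Vr$ which vanishes on the diagonal, and a function $m>0$ on $\Vr$. We write $x\sim y$ if $\Er(x,y)>0$. As in \cite{BG}, graphs are locally finite and their connected components are infinite. On the space $\Cc_c(\Vr)$ of finitely supported complex functions, let
\[
Q(f):=\frac12\sum_{x,y}\Er(x,y)|f(x)-f(y)|^2,\qquad\|f\|_m^2:=\sum_xm(x)|f(x)|^2.
\]
The Laplacian $\Delta_\Gr$ is the self-adjoint operator in $\ell^2(\Vr,m)$ associated with the closure of $Q$. We set $\lamess(\Gr):=\inf\sigma_{\rm ess}(\Delta_\Gr)\in[0,\infty]$ and
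\begin{equation}\label{e:minmax}
\lambda_j(\Gr):=\inf_{\substack{E\subset\Cc_c(\Vr)\\ \dim E=j}}\ \max_{f\in E\setminus\{0\}}\frac{Q(f)}{\|f\|_m^2},\qquad \Nr_\lambda(\Gr):=\#\{j:\lambda_j(\Gr)<\lambda\}.
\end{equation}
The $\lambda_j(\Gr)$ are the eigenvalues below $\lamess(\Gr)$, with multiplicity. If there are finitely many of them, the remaining terms equal $\lamess(\Gr)$.

We use three standard facts, see \cite[Chapter XIII]{RS} and \cite[Section 2]{BG}. If $Q(f)\geq\lambda\|f\|_m^2$ on a subspace of codimension $r$ in $\Cc_c(\Vr)$, then $\Nr_\lambda(\Gr)\leq r$. If normalized functions $f_k\in\Cc_c(\Vr)$ tend to $0$ pointwise, then
\begin{equation}\label{e:weaknull}
\lamess(\Gr)\leq\liminf_k Q(f_k).
\end{equation}
Finally, Persson's lemma says that $\lamess(\Gr)$ is the supremum, over finite sets $U$, of the infimum of $Q(f)/\|f\|_m^2$ over the non-zero $f\in\Cc_c(\Vr)$ vanishing on $U$.

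\subsection{1-dimensional decompositions}
Each graph comes with a \emph{$1$-dimensional decomposition}. This is a partition of $\Vr$ into finite non-empty sets $S_n$, $n\in\N=\{0,1,\dots\}$, with no edge between $S_k$ and $S_n$ when $|k-n|\geq2$. We put $S_{-1}:=\emptyset$, $S_I:=\bigcup_{n\in I}S_n$ and $B_n:=S_0\cup\dots\cup S_n$. For $x\in S_n$, let
\[
\eta_\pm(x):=\sum_{y\in S_{n\pm1}}\Er(x,y),\qquad\deg_\pm(x):=\frac{\eta_\pm(x)}{m(x)},\qquad\deg(x):=\sum_{y\in\Vr}\frac{\Er(x,y)}{m(x)}.
\]
The graph is \emph{weakly spherically symmetric} if $\deg_+$ and $\deg_-$ are constant on each sphere. An \emph{outward path} is a sequence $x_k\sim x_{k+1}\sim\dots\sim x_n$ with $k\leq n$ and $x_i\in S_i$. We also set
\[
Q_n(f):=\sum_{x\in S_n}\sum_{z\in S_{n+1}}\Er(x,z)|f(x)-f(z)|^2,\quad\mbox{so that}\quad Q\geq\sum_nQ_n.
\]

\subsection{The reference graph and its models}
Throughout, $\Hr$ is a second graph, whose data carry the superscript $\Hr$. We put $c_{-1}:=0$ and
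\[
\mu_n:=\sum_{y\in S_n^\Hr}m^\Hr(y),\qquad c_n:=\sum_{y\in S_n^\Hr}\eta_+^\Hr(y).
\]
We have $c_n>0$ for $n\geq0$, because the components of $\Hr$ are infinite. Let $\Hr_k$ be the half-line $\{k,k+1,\dots\}$ in which $n$ has weight $\mu_n$ and the edge $\{n,n+1\}$ has weight $c_n$. A function on $\Hr_0$ has the same norm and energy as the corresponding radial function on $\Hr$. Hence
\begin{equation}\label{e:radial}
\lambda_j(\Hr_0)\geq\lambda_j(\Hr)\quad\mbox{for all }j.
\end{equation}

An \emph{interval} is a set $I=[k,l]:=\{k,\dots,l\}$ with $0\leq k\leq l<\infty$. We define
\[
\nu(I):=\min\Big\{\sum_{n\in I}c_n|u_n-u_{n+1}|^2\ :\ \sum_{n\in I}\mu_n|u_n|^2=1,\ u_{l+1}=0\Big\}.
\]
Test functions can be extended by $0$ to the right and by a constant to the left, so $\nu(I)\geq\nu(J)$ if $I\subset J$. In particular $\lambda_1(\Hr_k)=\lim_l\nu([k,l])$ is non-decreasing in $k$. Moreover,
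\begin{equation}\label{e:nu}
\mu_k\sum_{n=k}^l\frac1{c_n}\ \leq\ \frac1{\nu([k,l])}\ \leq\sum_{k\leq i\leq n\leq l}\frac{\mu_i}{c_n}.
\end{equation}
The first inequality comes from the test function $u_i=\sum_{n=i}^l1/c_n$. The second is the Cauchy--Schwarz inequality applied to $u_i=\sum_{n=i}^l(u_n-u_{n+1})$.

Let $s=(s_n)_{n\geq0}$ be a non-decreasing sequence of positive integers, and let $s_{-1}:=0$. The \emph{model} $\Hr^s$ has the spheres $\{(n,i):1\leq i\leq s_n\}$. The vertex $(n,i)$ has weight $\mu_n$ and is joined to $(n+1,i)$ by an edge of weight $c_n$. Thus $\Hr^s$ is the disjoint union, over $k$, of $s_k-s_{k-1}$ copies of $\Hr_k$, and $\lambda_1(\Hr^s)=\lambda_1(\Hr_0)$.

\section{Integrated curvature growth and reduction to a half-line}\label{s:curv}

\subsection{The curvature condition}

\begin{definition}
We write $\Gr\succeq\Hr$ \emph{from level $n_0$} if $\deg_+>0$ on $S_n$ for all $n\geq n_0$, and if every outward path $x_k\sim\dots\sim x_n$ with $k\geq n_0$ satisfies
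\begin{equation}\label{e:int}
\deg_+(x_k)\prod_{i=k+1}^n\frac{\deg_+(x_i)}{\deg_-(x_i)}\geq\frac{c_n}{\mu_k}.
\end{equation}
When $n_0=0$, we write $\Gr\succeq\Hr$ and say that $\Gr$ has \emph{stronger integrated curvature growth} than $\Hr$.
\end{definition}

\begin{lemma}\label{l:weak}
If \eqref{e:weak} holds for all $n\geq n_0$, then $\Gr\succeq\Hr$ from level $n_0$.
\end{lemma}

\begin{proof}
Multiply \eqref{e:weak} by $m^\Hr(y)$ and sum over $y\in S_n^\Hr$. This gives
\begin{equation}\label{e:averaged}
\deg_+(x)\geq c_n/\mu_n,\qquad c_{n-1}\deg_+(x)\geq c_n\deg_-(x)\qquad(x\in S_n).
\end{equation}
These inequalities imply \eqref{e:int}, since the product of the $c_i/c_{i-1}$ telescopes.
\end{proof}

\begin{example}
The converse is false. Let $\Hr$ be the binary tree with unit weights, so that $c_n/\mu_k=2^{n-k+1}$. Let $\Gr$ have unit weights and $\#S_n=2^{n+2}$. Join $S_n$ to $S_{n+1}$ by disjoint complete bipartite graphs, of type $K_{4,8}$ for even $n$ and $K_{1,2}$ for odd $n$. For $n\geq1$, the pair $(\deg_+,\deg_-)$ is $(8,1)$ on even spheres and $(2,4)$ on odd ones. Then \eqref{e:int} holds, while \eqref{e:weak} fails on every odd sphere.
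\end{example}

Our extremal graphs will satisfy the condition of \cite{KLW}, namely
\begin{equation}\label{e:strong}
\deg_+(x)\geq c_n/\mu_n,\qquad\deg_-(x)\leq c_{n-1}/\mu_n\qquad(n\geq0,\ x\in S_n).
\end{equation}
It implies \eqref{e:averaged}, hence $\Gr\succeq\Hr$. If $\Hr$ is weakly spherically symmetric, it also implies \eqref{e:weak}.

\begin{remark}\label{r:connect}
A graph satisfying \eqref{e:strong} can be made connected as follows. Join the vertices of $S_0$ to one another, and join each $x\in S_n$ with $n\geq1$ and $\deg_-(x)=0$ to a vertex of $S_{n-1}$. If the new weights are small enough, \eqref{e:strong} still holds and the Laplacian changes by an operator of arbitrarily small norm.
\end{remark}

\subsection{The reduction}
We denote by $f_n$ the restriction of $f$ to $S_n$.

\begin{lemma}\label{l:reduction}
Let $\Gr\succeq\Hr$ from level $n_0$. For $n\geq n_0$, there are Hilbert norms $\|\cdot\|$ on $\C^{S_n}$ and contractions $C_n:\C^{S_{n+1}}\to\C^{S_n}$ such that, for all $f:\Vr\to\C$,
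\begin{equation}\label{e:reduction}
\|f\bone_{S_n}\|_m^2\leq\mu_n\|f_n\|^2\quad\mbox{and}\quad Q_n(f)\geq c_n\|f_n-C_nf_{n+1}\|^2.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in S_n$ and $z\in S_{n+1}$, let $p(x,z):=\Er(x,z)/\eta_+(x)$. Then $\sum_zp(x,z)=1$. Define $\theta:=m/\mu_{n_0}$ on $S_{n_0}$ and, by induction on $n>n_0$,
\[
\theta(z):=\max\Big\{\frac{m(z)}{\mu_n},\ \sum_{x\in S_{n-1}}\theta(x)p(x,z)\Big\},\qquad z\in S_n.
\]

We claim that $t:=\theta/\eta_+$ satisfies $t\leq1/c_n$ on $S_n$. If $\theta(z)=m(z)/\mu_n$, then $t(z)=1/(\mu_n\deg_+(z))$. Otherwise $\theta(z)=\sum_{x\in S_{n-1}}\Er(x,z)t(x)$, so that
\[
t(z)\leq\frac{\deg_-(z)}{\deg_+(z)}\,t(x)
\]
for some neighbor $x\in S_{n-1}$ of $z$. We repeat this until the first case occurs, which happens at level $n_0$ at the latest. We obtain an outward path $x_k\sim\dots\sim x_n=z$ with
\[
t(z)\leq\frac1{\mu_k\deg_+(x_k)}\prod_{i=k+1}^n\frac{\deg_-(x_i)}{\deg_+(x_i)}\leq\frac1{c_n}.
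\]
This proves the claim.

Set $\|g\|^2:=\sum_{x\in S_n}\theta(x)|g(x)|^2$ on $\C^{S_n}$, and $C_ng(x):=\sum_{z\in S_{n+1}}p(x,z)g(z)$. By Jensen's inequality and the definition of $\theta$,
\[
\|C_ng\|^2\leq\sum_z|g(z)|^2\sum_x\theta(x)p(x,z)\leq\|g\|^2.
\]
The first inequality in \eqref{e:reduction} holds because $m\leq\mu_n\theta$ on $S_n$. Jensen's inequality and the claim give the second one:
\[
Q_n(f)=\sum_{x\in S_n}\eta_+(x)\sum_zp(x,z)|f(x)-f(z)|^2\geq c_n\|f_n-C_nf_{n+1}\|^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:local}
Let $\Gr\succeq\Hr$ from level $n_0$, and let $I=[k,l]$ with $k\geq n_0$. For all $f\in\Cc_c(\Vr)$,
\begin{align}
\label{e:local}
\sum_{n=k}^{l-1}Q_n(f)+\sum_{x\in S_l}\eta_+(x)|f(x)|^2&\geq\nu(I)\,\|f\bone_{S_I}\|_m^2,\\
\label{e:tail}
\sum_{n\geq k}Q_n(f)&\geq\lambda_1(\Hr_k)\sum_{n\geq k}\|f\bone_{S_n}\|_m^2.
\end{align}
\end{proposition}

\begin{proof}
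In \eqref{e:local} we may assume that $f_{l+1}=0$. The left side is then $\sum_{n\in I}Q_n(f)$. Put $u_n:=\sum_{i=n}^l\|f_i-C_if_{i+1}\|$. As the $C_i$ are contractions, $\|f_n\|\leq u_n$ for $n\in I$. By \eqref{e:reduction},
\[
\sum_{n\in I}Q_n(f)\geq\sum_{n\in I}c_n(u_n-u_{n+1})^2\geq\nu(I)\sum_{n\in I}\mu_nu_n^2\geq\nu(I)\|f\bone_{S_I}\|_m^2.
\]
Letting $l\to\infty$ in \eqref{e:local} gives \eqref{e:tail}.
\end{proof}

\section{Comparison of all the eigenvalues}\label{s:eig}

A disjoint union of many copies of $\Hr_0$ satisfies \eqref{e:strong}. Any bound for $\lambda_j(\Gr)$ which improves on $\lambda_1(\Hr_0)$ therefore needs more than curvature. We use the sizes of the spheres.

\subsection{Products of eigenvalues}

\begin{theorem}\label{t:product}
Let $\Gr\succeq\Hr$, and let $s$ be a non-decreasing sequence of integers with $\#S_n\leq s_n$ for all $n$. Then
\[
\prod_{j=1}^N\lambda_j(\Gr)\geq\prod_{j=1}^N\lambda_j(\Hr^s)\quad\mbox{for all }N\geq1.
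\]
\end{theorem}

One can always take $s_n=\max_{k\leq n}\#S_k$. Equality holds for $\Gr=\Hr^s$, which satisfies \eqref{e:strong}. By Remark \ref{r:connect}, the bound is also sharp among connected graphs. When $s$ is constant, the theorem and \eqref{e:radial} give
\[
\lambda_1(\Gr)\cdots\lambda_{sN}(\Gr)\geq\big(\lambda_1(\Hr)\cdots\lambda_N(\Hr)\big)^s.
\]

\begin{proof}
Fix $N$ and $R\geq N$. Let $\lambda_j^R$ be defined as in \eqref{e:minmax}, with functions supported in the spheres of index at most $R$. Since $\lambda_j^R\to\lambda_j$ as $R\to\infty$, it suffices to prove the inequality for the $\lambda_j^R$.

For $n\leq R$, let $\Kc_n$ be the orthogonal sum of $\C^{S_n}$, normed as in Lemma \ref{l:reduction}, and of $\C^{s_n-\#S_n}$. We extend $C_n$ by zero to a contraction from $\Kc_{n+1}$ to $\Kc_n$. Given any family $T=(T_n)_{0\leq n<R}$ of linear maps $T_n:\Kc_{n+1}\to\Kc_n$, consider on $\Kc:=\bigoplus_{n\leq R}\Kc_n$ the form
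\[
q_T(f):=\sum_{n<R}c_n\|f_n-T_nf_{n+1}\|^2+c_R\|f_R\|^2.
\]
Let $\rho_1(T)\leq\rho_2(T)\leq\dots$ be its eigenvalues with respect to $\sum_n\mu_n\|f_n\|^2$. By \eqref{e:reduction} and the min-max principle,
\begin{equation}\label{e:step0}
\lambda_j^R(\Gr)\geq\rho_j(C),\qquad j\leq N.
\end{equation}

\emph{Step 1: the product as the norm of a polynomial.}
Put $g_n:=\sqrt{c_n}\,(f_n-T_nf_{n+1})$ for $n<R$ and $g_R:=\sqrt{c_R}\,f_R$. This is an invertible change of variables, with $q_T(f)=\|g\|^2$ and
\begin{equation}\label{e:A}
\sqrt{\mu_k}\,f_k=(A_Tg)_k:=\sum_{n=k}^R\sqrt{\frac{\mu_k}{c_n}}\;T_k\cdots T_{n-1}\,g_n.
\end{equation}
An empty product is the identity. The singular values of $A_T$ are therefore the numbers $\rho_j(T)^{-1/2}$. Passing to the $N$-th exterior power, we get
\begin{equation}\label{e:wedge}
\prod_{j=1}^N\rho_j(T)^{-1/2}=\big\|{\textstyle\bigwedge^N}A_T\big\|.
\end{equation}
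The entries of $\bigwedge^NA_T$ are polynomials in the entries of $T$.

\emph{Step 2: the maximum principle.}
Since $s_n\leq s_{n+1}$, the singular value decomposition reads $C_n=U_nD_nV_n$. Here $U_n:\C^{s_n}\to\Kc_n$ is unitary, $D_n$ is diagonal with entries in $[0,1]$, and $V_n:\Kc_{n+1}\to\C^{s_n}$ satisfies $V_nV_n^*=1$. Replace the diagonal entries of all the $D_n$ by independent complex variables $z=(z_{n,i})$, and call the resulting family $T(z)$.

Choose unit vectors $\xi,\zeta$ with $|\langle\zeta,\bigwedge^NA_C\,\xi\rangle|=\|\bigwedge^NA_C\|$. On the closed unit polydisc, the polynomial $z\mapsto\langle\zeta,\bigwedge^NA_{T(z)}\,\xi\rangle$ attains its maximum modulus at a point where all $|z_{n,i}|=1$. Let $T$ be the family at that point. Then $T_nT_n^*=1$ for all $n$, and \eqref{e:wedge} yields
\begin{equation}\label{e:step2}
\prod_{j=1}^N\rho_j(C)\geq\prod_{j=1}^N\rho_j(T).
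\end{equation}

\emph{Step 3: identification of the model.}
Choose an orthonormal basis $(e_{0,i})_{i\leq s_0}$ of $\Kc_0$. Given an orthonormal basis $(e_{n,i})_{i\leq s_n}$ of $\Kc_n$, put $e_{n+1,i}:=T_n^*e_{n,i}$ for $i\leq s_n$. These vectors are orthonormal, and an orthonormal basis of $\ker T_n$ completes them to one of $\Kc_{n+1}$. Writing $f_n=\sum_iu_{n,i}e_{n,i}$ and $u_{R+1,i}:=0$, we find
\[
q_T(f)=\sum_{n\leq R}\sum_{i\leq s_n}c_n|u_{n,i}-u_{n+1,i}|^2,\qquad\sum_{n\leq R}\mu_n\|f_n\|^2=\sum_{n\leq R}\sum_{i\leq s_n}\mu_n|u_{n,i}|^2.
\]
Hence $\rho_j(T)=\lambda_j^R(\Hr^s)$. We conclude with \eqref{e:step0} and \eqref{e:step2}.
\end{proof}

\begin{corollary}\label{c:trace}
In the situation of Theorem \ref{t:product}, assume that $\lambda_1(\Hr_0)>0$. Let $F:(0,\infty)\to[0,\infty)$ be non-increasing, with $t\mapsto F(e^t)$ convex. Then
\begin{equation}\label{e:trace}
\sum_{j\geq1}F(\lambda_j(\Gr))\leq\sum_{j\geq1}F(\lambda_j(\Hr^s)).
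\end{equation}
In particular, for all $p>0$ and $\Lambda>0$,
\[
\operatorname{Tr}\Delta_\Gr^{-p}\leq\operatorname{Tr}\Delta_{\Hr^s}^{-p}\quad\mbox{and}\quad\int_0^\Lambda\Nr_\lambda(\Gr)\frac{d\lambda}\lambda\leq\int_0^\Lambda\Nr_\lambda(\Hr^s)\frac{d\lambda}\lambda.
\]
\end{corollary}

\begin{proof}
Let $(x_j)$ and $(y_j)$ be non-increasing real sequences with $\sum_{j\leq N}x_j\leq\sum_{j\leq N}y_j$ for all $N$. Then $\sum_{j\leq N}\phi(x_j)\leq\sum_{j\leq N}\phi(y_j)$ for every convex non-decreasing $\phi$, see \cite[Section II.3]{Bh}. Apply this to $x_j=-\log\lambda_j(\Gr)$, $y_j=-\log\lambda_j(\Hr^s)$ and $\phi(t)=F(e^{-t})$. The two special cases are $F(\lambda)=\lambda^{-p}$ and $F(\lambda)=\max\{\log(\Lambda/\lambda),0\}$.
\end{proof}

\subsection{Individual eigenvalues}
In this subsection, $s$ is any sequence of positive integers. For $Z\subset\N$ we put $s(Z):=\sum_{n\in Z}s_n$, and we define
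\[
\lambda_j^*:=\sup_{Z:\ s(Z)<j}\ \inf\{\nu(I):I\mbox{ is an interval disjoint from }Z\}.
\]

\begin{theorem}\label{t:single}
For every $j\geq1$,
\[
\inf\{\lambda_j(\Gr):\ \Gr\succeq\Hr,\ \#S_n\leq s_n\mbox{ for all }n\}=\lambda_j^*.
\]
The infimum is the same over the connected graphs which satisfy \eqref{e:strong} and $\#S_n=s_n$ for all $n$.
\end{theorem}

\begin{proof}
We start with the lower bound. Let $s(Z)<j$. The functions vanishing on $S_Z$ form a subspace of codimension less than $j$ in $\Cc_c(\Vr)$. Let $f$ be such a function, supported in $B_R$, and split $[0,R]\setminus Z$ into maximal intervals. For each of them, say $I=[k,l]$, we have $f_{l+1}=0$, so the left side of \eqref{e:local} is $\sum_{n\in I}Q_n(f)$. Summing over $I$ gives $Q(f)\geq\inf_{I\cap Z=\emptyset}\nu(I)\,\|f\|_m^2$. Thus $\lambda_j(\Gr)\geq\lambda_j^*$.

Now let $\lambda>\lambda_j^*$. We construct a graph with $\lambda_j(\Gr)<\lambda$.

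\emph{Step 1: a packing of intervals.}
Call $I$ \emph{low} if $\nu(I)<\lambda$. No set $Z$ with $s(Z)<j$ meets all the low intervals. There is even an $R$ such that no such $Z$ meets all the low intervals contained in $[0,R]$. Otherwise we could pick such a set $Z_R$ for each $R$, and a pointwise limit of a subsequence of the $\bone_{Z_R}$ would give a set $Z$ with $s(Z)\leq j-1$ meeting every low interval.

Let $n$ run over $[0,R]$ and $I$ over the low intervals in $[0,R]$. By linear programming duality,
\[
\min\Big\{\sum_ns_nz_n:z\geq0,\ \sum_{n\in I}z_n\geq1\Big\}=\max\Big\{\sum_Iy_I:y\geq0,\ \sum_{I\ni n}y_I\leq s_n\Big\}.
\]
The incidence matrix of points and intervals is totally unimodular, so both problems have integer optimal solutions \cite[Chapter 19]{Sc}. By the choice of $R$, the common value is at least $j$. Hence there are low intervals $I_1,\dots,I_j$, possibly repeated, such that each $n$ lies in at most $s_n$ of them. Adding singletons, we get a family $(I_a)_{a\geq1}$ in which each $n\in\N$ lies in exactly $s_n$ members.

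\emph{Step 2: the graph.}
Let $S_n:=\{(a,n):n\in I_a\}$. The \emph{successor} $\pi(a,n)$ is $(a,n+1)$ if $n<\max I_a$, and an arbitrary fixed vertex of $S_{n+1}$ otherwise. Let $K>1$ and $w_a:=K^{\max I_a}$. Let $\vartheta(x)$ be the sum of the $w_b$ over the finitely many $b$ such that $x=\pi^i(b,\min I_b)$ for some $i\geq0$. For $x\in S_n$ we set
\[
m(x):=\mu_n\vartheta(x),\qquad\Er(x,\pi(x)):=c_n\vartheta(x),
\]
and there are no other edges. Since $\sum_{x:\pi(x)=z}\vartheta(x)\leq\vartheta(z)$, this graph satisfies \eqref{e:strong}. If $b\neq a$ contributes to $\vartheta(a,n)$, then $\max I_b<n\leq\max I_a$. Therefore $\vartheta(a,n)/w_a\to1$ as $K\to\infty$.

\emph{Step 3: test functions.}
For $a\leq j$, let $u^a$ be a minimizer for $\nu(I_a)$. Put $f^a(a,n):=w_a^{-1/2}u_n^a$ for $n\in I_a$, and $f^a:=0$ elsewhere. These functions have disjoint supports, and $\|f^a\|_m\to1$ as $K\to\infty$.

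The edges from the vertices $(a,n)$ to their successors contribute $\nu(I_a)+o(1)$ to $Q(f^a)$. Any other edge at such a vertex comes from some $(b,\max I_b)$ with $w_b\leq w_a/K$, and has weight $O(w_b)$. It contributes $O(K^{-1})$ to $Q(f^a)$ and, if $b\leq j$, it contributes $O(K^{-1/2})$ to the cross term between $f^a$ and $f^b$. So the matrix of $Q$ on $f^1,\dots,f^j$ tends to $\operatorname{diag}(\nu(I_1),\dots,\nu(I_j))$. For large $K$ we get $\lambda_j(\Gr)<\lambda$, and Remark \ref{r:connect} makes the graph connected.
\end{proof}

\subsection{Optimality of the conclusion and of the hypothesis}
We first show that the products in Theorem \ref{t:product} cannot be replaced by single eigenvalues or by sums, even when $s\equiv1$.

\begin{proposition}\label{p:two}
Let $\lambda>0$ and $\tau>1$. There are pairs of half-lines $\Gr,\Hr$, depending on $\delta\in(0,1)$ and satisfying \eqref{e:strong}, such that as $\delta\to0$,
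\[
(\lambda_1(\Gr),\lambda_2(\Gr))\to(\lambda,\lambda),\qquad(\lambda_1(\Hr),\lambda_2(\Hr))\to(\lambda/\tau,\lambda\tau),
\]
and $\sum_{j\geq3}\lambda_j^{-1}\to0$ for both graphs.
\end{proposition}

\begin{proof}
Let $t:=\tau+\tau^{-1}-2$. Define $\Hr$ by $(\mu_0,c_0)=(1,\lambda)$, $(\mu_1,c_1)=(1/t,\lambda/t)$ and $(\mu_n,c_n)=(\delta^n,\delta^{-n})$ for $n\geq2$. To obtain $\Gr$, multiply $\mu_0$ and $c_0$ by $\delta$.

For both half-lines, the matrix $(\sqrt{\mu_k/c_n}\,\bone_{k\leq n})$ formed with their own weights is Hilbert--Schmidt. Letting $R\to\infty$ in \eqref{e:A} shows that its singular values are the $\lambda_j^{-1/2}$. As $\delta\to0$, the two matrices converge in Hilbert--Schmidt norm to the blocks
\[
\lambda^{-1/2}\begin{pmatrix}1&0\\0&1\end{pmatrix}\ \mbox{ for }\Gr,\qquad\lambda^{-1/2}\begin{pmatrix}1&\sqrt t\\0&1\end{pmatrix}\ \mbox{ for }\Hr,
\]
extended by zero. So the singular values converge in $\ell^2$. Those of the second block have squares $\tau/\lambda$ and $1/(\tau\lambda)$.
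\end{proof}

\begin{remark}
The class of functions in Corollary \ref{c:trace} is therefore optimal. Let $F\geq0$ be continuous, with $F(\lambda)=O(1/\lambda)$ at infinity, and suppose that \eqref{e:trace} always holds. Proposition \ref{p:two} gives $2F(\lambda)\leq F(\lambda/\tau)+F(\lambda\tau)$. So $F(e^t)$ is convex, and it is non-increasing because it tends to $0$. In particular, \eqref{e:trace} is false for the heat trace.
\end{remark}

We turn to the hypothesis. Given positive sequences $v$ and $w$, let $\Gr^{v,w}$ be obtained by multiplying $m$ by $w_n$ on $S_n$, and $\Er$ by $v_n$ between $S_n$ and $S_{n+1}$. Condition \eqref{e:weak} is preserved when both graphs are modified in this way. For weakly spherically symmetric graphs, \eqref{e:int} is the weakest sufficient condition with this invariance.

\begin{proposition}
Let $\Gr$ and $\Hr$ be weakly spherically symmetric. Then $\Gr\succeq\Hr$ if and only if $\lambda_1(\Gr^{v,w})\geq\lambda_1(\Hr^{v,w})$ for all $v$ and $w$.
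\end{proposition}

\begin{proof}
The modification multiplies both sides of \eqref{e:int} by $v_n/w_k$. The direct implication thus follows from Theorem \ref{t:product} and \eqref{e:radial}.

Conversely, let $\mu_n'$ and $c_n'$ be the analogues of $\mu_n$ and $c_n$ for $\Gr$. By symmetry, the left side of \eqref{e:int} equals $c_n'/\mu_k'$. For the same reason $\Hr^{v,w}\succeq\Hr^{v,w}$, so \eqref{e:tail} and \eqref{e:nu} give
\[
\lambda_1(\Hr^{v,w})\geq\Big(\sum_{i\leq l}\frac{w_i\mu_i}{v_lc_l}\Big)^{-1}.
\]
Fix $k\leq n$ and take $w_k=v_n=1$. If the other $w_i$ are small and the other $v_l$ are large, the right side is arbitrarily close to $c_n/\mu_k$. The test function $\bone_{B_n}$ gives $\lambda_1(\Gr^{v,w})\leq c_n'/\mu_k'$. Hence $c_n'/\mu_k'\geq c_n/\mu_k$.
\end{proof}

\section{The bottom of the essential spectrum}\label{s:ess}

Each of the two additional hypotheses in \cite[Theorem 10.4]{BG} implies $\sum\mu_n=\infty$. The exact condition is as follows.

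\begin{theorem}\label{t:ess}
\begin{enumerate}[{\rm a)}]
\item Assume that $\sum\mu_n=\infty$ or $\sum1/c_n<\infty$. If $\Gr\succeq\Hr$ from some level, then $\lamess(\Gr)\geq\lamess(\Hr)$.
\item If $\sum1/c_n=\infty$, there is a half-line $\Gr$ which satisfies \eqref{e:strong} and $\lamess(\Gr)=0$.
\end{enumerate}
Consequently, $\lamess(\Gr)\geq\lamess(\Hr)$ for all $\Gr\succeq\Hr$ if and only if the assumption of {\rm a)} holds or $\lamess(\Hr)=0$.
\end{theorem}

\begin{proof}
a) Let $\nu_\infty:=\lim_k\lambda_1(\Hr_k)$. By \eqref{e:tail} and Persson's lemma, $\lamess(\Gr)\geq\nu_\infty$. It remains to show that $\nu_\infty\geq\lamess(\Hr)$, and we may assume that $\nu_\infty<\infty$.

For $k\geq1$, choose a finitely supported function on $\Hr_k$ with Rayleigh quotient at most $\nu_\infty+1/k$. Extend it to $\N$ so that it is constant on $[0,k]$, and normalize it in $\ell^2(\N,\mu)$. The resulting function $u^k$ has energy at most $\nu_\infty+1/k$ on $\Hr_0$. Its value $t_k$ on $[0,k]$ satisfies
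\[
|t_k|^2\leq\Big(\sum_{n\leq k}\mu_n\Big)^{-1}\quad\mbox{and}\quad|t_k|^2\leq(\nu_\infty+1)\sum_{n\geq k}\frac1{c_n},
\]
the latter by the Cauchy--Schwarz inequality. Under either assumption $t_k\to0$, so $u^k\to0$ pointwise. We view the $u^k$ as radial functions on $\Hr$ and apply \eqref{e:weaknull}.

b) By \eqref{e:nu}, we can divide $\N$ into consecutive intervals $I_1,I_2,\dots$ with $\nu(I_a)<1/a$. Let $\Gr$ be obtained from $\Hr_0$ by multiplying $\mu_n$ and $c_n$ by $w_a$ for $n\in I_a$, where $(w_a)$ is positive and increasing. Then \eqref{e:strong} holds. Let $a\geq2$, let $k:=\min I_a$, and let $u$ be a minimizer for $\nu(I_a)$, extended by zero. Its Rayleigh quotient on $\Gr$ is
\[
\nu(I_a)+\frac{w_{a-1}}{w_a}\,c_{k-1}|u_k|^2.
\]
This is less than $2/a$ if $(w_a)$ grows fast enough, and \eqref{e:weaknull} gives $\lamess(\Gr)=0$.
\end{proof}

\begin{example}
The exceptional case does occur. The half-line $\Hr$ with $\mu_n=c_n=4^{-n}$ has $(\deg_+,\deg_-)=(1,4)$ for $n\geq1$, so $\lamess(\Hr)=1$. The half-line with unit weights satisfies \eqref{e:weak}, and its essential spectrum is $[0,4]$.
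\end{example}

In the exceptional case, a comparison holds once the inner and outer degrees are exchanged.

\begin{proposition}
Assume that $\sum1/c_n=\infty$ and that, for all large $n$ and all $x\in S_n$,
\[
\deg_-(x)\geq c_{n-1}/\mu_n\quad\mbox{and}\quad c_n\deg_-(x)\geq c_{n-1}\deg_+(x).
\]
Then $\lamess(\Gr)\geq\lamess(\Hr)$.
\end{proposition}

\begin{proof}
Let $k$ be large, and let $f$ be supported in $B_{R-1}\setminus B_k$. For $n\geq k$, define $u_n\geq0$ by $c_{n-1}u_n^2=\sum_{S_n}\eta_-|f|^2$. The hypothesis gives $\|f\bone_{S_n}\|_m^2\leq\mu_nu_n^2$ and $\sum_{S_n}\eta_+|f|^2\leq c_nu_n^2$. The triangle inequality, over the edges between $S_n$ and $S_{n+1}$, then gives $u_{n+1}\leq u_n+(Q_n(f)/c_n)^{1/2}$. Hence
\[
u_n\leq v_n:=\sum_{i<n}(Q_i(f)/c_i)^{1/2}.
\]

The function $v$ vanishes on $[0,k]$, is constant from $R$ on, and has energy at most $Q(f)$ on $\Hr_0$. Moreover $\sum_{n\leq R}\mu_nv_n^2\geq\|f\|_m^2$. For $n\geq R$, replace $v_n$ by $v_R\sum_{i=n}^lc_i^{-1}/\sum_{i=R}^lc_i^{-1}$. The new function has finite support, and the added energy $v_R^2/\sum_{i=R}^lc_i^{-1}$ tends to $0$ as $l\to\infty$. We view it as a radial function on $\Hr$ and apply Persson's lemma to both graphs.
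\end{proof}

\section{Weyl asymptotics for graphs of polynomial growth}\label{s:weyl}

In this section $\Gr$ is \emph{simple}, by which we mean that $\Er$ takes its values in $\{0,1\}$ and $m\equiv1$. Let $\gamma>2$ and $d\geq\gamma+1$ be real numbers. We assume that there are $\alpha>1$ and $\kappa,K>0$ such that, for all large $n$ and all $x\in S_n$,
\begin{equation}\label{e:poly}
\deg_+(x)\geq\kappa n^\gamma,\qquad\deg_+(x)\geq\Big(1+\frac\alpha n\Big)\deg_-(x),\qquad\#S_n\leq Kn^{d-1}.
\end{equation}
The inequality $d\geq\gamma+1$ is forced by \eqref{e:poly}. These conditions allow $\deg_-/\deg_+\to1$ and do not restrict the edges inside the spheres. In contrast, \cite[Theorem 4.11]{BG} requires $\deg/\deg_+\to1$.

Let $\lambda_j(\deg)$ be the $j$-th smallest degree, counted with multiplicity, and let $D(\lambda):=\#\{x:\deg(x)<\lambda\}$. We set
\[
r(\lambda):=\begin{cases}\lambda^{d/\gamma-1}&\mbox{if }2d<3\gamma,\\ \lambda^{1/2}\log\lambda&\mbox{if }2d=3\gamma,\\ \lambda^{(d-\gamma-1)/(\gamma-2)}&\mbox{if }2d>3\gamma.\end{cases}
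\]
One checks that $\lambda^{d/\gamma-1}=O(r(\lambda))$ in all cases, and that $r(\lambda)=o(\lambda^{d/\gamma})$ if and only if $2d<\gamma(\gamma+1)$.

\begin{theorem}\label{t:weyl}
Let $\Gr$ be a simple graph satisfying \eqref{e:poly}.
\begin{enumerate}[{\rm a)}]
\item The essential spectrum of $\Delta_\Gr$ is empty. For every $\ve\in(0,1)$, as $\lambda\to\infty$,
\[
D((1-\ve)\lambda)-O(r(\lambda))\leq\Nr_\lambda(\Gr)\leq D((1+\ve)\lambda)+O(r(\lambda)).
\]
\item Suppose also that $j^{-\gamma/d}\lambda_j(\deg)$ has a limit in $(0,\infty)$. If $2d<\gamma(\gamma+1)$, then
\[
\lim_{j\to\infty}\frac{\lambda_j(\Gr)}{\lambda_j(\deg)}=1.
\]
\end{enumerate}
The threshold in {\rm b)} is sharp. Whenever $2d\geq\gamma(\gamma+1)$, some connected simple graph satisfies all the other hypotheses and has $\limsup_j\lambda_j(\Gr)/\lambda_j(\deg)<1$.
\end{theorem}

We cut the graph as in Theorem \ref{t:single}. On a simple graph, a cut at level $n$ needs far fewer than $\#S_n$ linear conditions, by the following standard Hilbert--Schmidt estimate. For a finite set $\Fc$ of edges, let $\deg_\Fc(x)$ be the number of edges of $\Fc$ at $x$, and let $Q_\Fc(f):=\sum_{\{x,y\}\in\Fc}|f(x)-f(y)|^2$.

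\begin{lemma}\label{l:HS}
Suppose that each edge of $\Fc$ has an endpoint in $U\subset\Vr$. Put
\[
h:=\sum_{y\in\Vr}\max\{1/\deg_\Fc(x):x\in U,\ \{x,y\}\in\Fc\},
\]
with $\max\emptyset:=0$. For every $\ve>0$, there is a subspace of codimension at most $2h/\ve^2$ in $\Cc_c(\Vr)$ on which
\[
(1-\ve)\sum\deg_\Fc|f|^2\leq Q_\Fc(f)\leq(1+\ve)\sum\deg_\Fc|f|^2.
\]
\end{lemma}

\begin{proof}
Put $g:=\deg_\Fc^{1/2}f$. Then $Q_\Fc(f)=\|g\|^2-\langle g,Mg\rangle$, where $M(x,y):=(\deg_\Fc(x)\deg_\Fc(y))^{-1/2}$ for $\{x,y\}\in\Fc$ and $M(x,y):=0$ otherwise. We have
\[
\sum_{x,y}M(x,y)^2\leq2\sum_y\ \sum_{x\in U:\,\{x,y\}\in\Fc}\frac1{\deg_\Fc(x)\deg_\Fc(y)}\leq2h.
\]
So at most $2h/\ve^2$ eigenvalues of $M$ exceed $\ve$ in modulus. We require $g$ to be orthogonal to the corresponding eigenvectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weyl}]
Let $\Lambda$ be large and $R:=\lceil(2\Lambda/\kappa)^{1/\gamma}\rceil$.

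\emph{Step 1: outside $B_R$.}
We claim that, on a subspace of codimension $O(r(\Lambda))$,
\begin{equation}\label{e:outside}
Q(f)\geq\Lambda\sum_{x\notin B_R}|f(x)|^2.
\end{equation}
Fix $\beta\in(1,\alpha)$. Let $\Hr$ be a half-line with $c_n=\kappa n^\beta$ and $\mu_n=n^{\beta-\gamma}$ for $n\geq1$. By \eqref{e:poly}, the inequalities \eqref{e:averaged} hold for large $n$, so $\Gr\succeq\Hr$ from some level. We have $\mu_i/c_n=\kappa^{-1}i^{-\gamma}(i/n)^\beta$, with $\beta>1$ and $\gamma>2$. Hence \eqref{e:nu} provides $\kappa'>0$ such that, for $l\geq k\geq1$,
\[
\nu([k,l])\geq\frac{\kappa k^\gamma}{(l-k+1)^2}\quad\mbox{and}\quad\lambda_1(\Hr_k)\geq\kappa'k^{\gamma-2}.
\]

Put $L:=(\Lambda/\kappa')^{1/(\gamma-2)}$. Starting at $R+1$, we lay down consecutive intervals. The one which starts at $k$ has $\ell_k:=\lfloor(\kappa k^\gamma/(2\Lambda))^{1/2}\rfloor\geq1$ elements. We stop as soon as the next starting point, say $k_*$, is at least $L$. Each interval $I$ satisfies $\nu(I)\geq2\Lambda$, and $\lambda_1(\Hr_{k_*})\geq\Lambda$.

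For each interval $I=[k,l]$, apply Lemma \ref{l:HS} to the edges between $S_l$ and $S_{l+1}$, with $U=S_l$ and $\ve=1/2$. Here $h\leq\#S_{l+1}/(\kappa l^\gamma)$. After imposing $O(l^{d-1-\gamma})$ linear conditions, we have $Q_l(f)\geq\frac12\sum_{S_l}\eta_+|f|^2$. Then \eqref{e:local} gives
\[
\sum_{n\in I}Q_n(f)\geq\Lambda\|f\bone_{S_I}\|_m^2.
\]
Adding these inequalities and \eqref{e:tail} for $k_*$, we obtain \eqref{e:outside}.

It remains to count the conditions. For $k<L$ we have $\ell_k\leq k\,(\kappa/(2\kappa'))^{1/2}$. So all $n\in I$ are comparable to $k$, uniformly in $\Lambda$, and
\[
l^{d-1-\gamma}=O\Big(\frac1{\ell_k}\sum_{n\in I}n^{d-1-\gamma}\Big)=O\Big(\Lambda^{1/2}\sum_{n\in I}n^{d-1-3\gamma/2}\Big).
\]
Since $k_*=O(L)$, the total is $O\big(\Lambda^{1/2}\sum_{R<n<k_*}n^{d-1-3\gamma/2}\big)=O(r(\Lambda))$.

\emph{Step 2: inside $B_R$.}
Let $\Fc$ be the set of edges with an endpoint in $U:=B_R$. Then $\deg_\Fc=\deg$ on $B_R$, and
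\[
h\leq\sum_{y\in B_{R+1}}\max_{x\sim y}\frac1{\deg(x)}=O(R^{d-\gamma})=O(r(\Lambda)).
\]
For fixed $\ve\in(0,1)$, the conclusion of Lemma \ref{l:HS} for $\Fc$ and the inequality \eqref{e:outside} therefore hold on a common subspace $E$ of codimension $O(r(\Lambda))$.

\emph{Step 3: proof of {\rm a)} and {\rm b)}.}
Take $\Lambda:=\lambda/\ve$. If $f\in E$ vanishes wherever $\deg<\lambda/(1-\ve)^2$, then
\begin{align*}
Q(f)&\geq(1-\ve)Q_\Fc(f)+\ve Q(f)\\
&\geq(1-\ve)^2\sum_{x\in B_R}\deg(x)|f(x)|^2+\lambda\sum_{x\notin B_R}|f(x)|^2\geq\lambda\|f\|_m^2.
\end{align*}
Next, let $f\in E\setminus\{0\}$ be supported where $\deg<\lambda/(1+\ve)$. This set lies in $B_R$, so $Q(f)=Q_\Fc(f)<\lambda\|f\|_m^2$. Hence
\[
D\big(\lambda/(1+\ve)\big)-O(r(\lambda))\leq\Nr_\lambda(\Gr)\leq D\big(\lambda/(1-\ve)^2\big)+O(r(\lambda)).
\]
As $\ve$ is arbitrary and $\Nr_\lambda(\Gr)$ is finite for all $\lambda$, this proves a).

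In case b), $\lambda^{-d/\gamma}D(\lambda)$ has a limit in $(0,\infty)$ and $r(\lambda)=o(\lambda^{d/\gamma})$. By a), $\lambda^{-d/\gamma}\Nr_\lambda(\Gr)$ has the same limit, and b) follows by inversion.

\emph{Step 4: sharpness.}
Let $2d\geq\gamma(\gamma+1)$ and $p:=d-\gamma-1$. Then $p/(\gamma-2)\geq d/\gamma>0$. We imitate the model $\Hr^s$, with antitrees in place of half-lines. Put $s_n:=\lceil(n+1)^p\rceil$ and $t_n:=\lceil(n+1)^\gamma\rceil$. The sphere $S_n$ consists of blocks $X_{n,i}$, $1\leq i\leq s_n$, of $t_n$ vertices each. Every vertex of $X_{n,i}$ is joined to every vertex of $X_{n+1,i}$.

On $S_n$, $n\geq1$, we have $\deg_+=t_{n+1}$ and $\deg_-\in\{0,t_{n-1}\}$. Since $t_{n+1}/t_{n-1}=1+2\gamma/n+o(1/n)$, \eqref{e:poly} holds. At most $s_nt_n=O(n^{d-1})$ vertices of $B_n$ have $\deg_-=0$. It follows that
\[
D(\lambda)=(1+o(1))\,d^{-1}(\lambda/2)^{d/\gamma},
\]
so $j^{-\gamma/d}\lambda_j(\deg)$ has a limit in $(0,\infty)$.

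As on an antitree (see \cite{BK}), a function supported in one block and with sum zero is an eigenfunction. Its eigenvalue is the common degree of the vertices of the block. Since $t_n\to\infty$, this gives $(1-o(1))D(\lambda)$ eigenvalues below $\lambda$.

For $k\geq1$ and $i\leq s_k$, consider the function equal to $\min\{k,\max\{2k-n,0\}\}$ on each block $X_{n,i}$, and to $0$ elsewhere. Its energy is $\sum_{n=k}^{2k-1}t_nt_{n+1}=O(k^{2\gamma+1})$ and its squared norm is at least $k^{\gamma+3}/3$. Its Rayleigh quotient is thus $O(k^{\gamma-2})$. These $s_k$ functions live on different components and are orthogonal to the previous eigenfunctions. Take for $k$ the integer part of a small multiple of $\lambda^{1/(\gamma-2)}$. We obtain $c,\delta>0$ such that, for large $\lambda$,
\[
\Nr_\lambda(\Gr)\geq(1-o(1))D(\lambda)+c\lambda^{p/(\gamma-2)}\geq(1+\delta)D(\lambda).
\]
Therefore $\limsup_j\lambda_j(\Gr)/\lambda_j(\deg)\leq(1+\delta)^{-\gamma/d}<1$.

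Finally, join each $x\in S_n$ with $n\geq1$ and $\deg_-(x)=0$ to one vertex of $S_{n-1}$. As $\#S_0=1$, the graph becomes connected. The ratio $\#S_n/\#S_{n-1}$ is bounded, so we can arrange that the new edges form a graph of bounded degree. Then \eqref{e:poly} persists, and both $\lambda_j(\Gr)$ and $\lambda_j(\deg)$ change by $O(1)$.
\end{proof}

\begin{remark}\label{r:sparse}
The asymptotics in \cite{BG,Go,BGK,KMP} are derived from inequalities $Q(f)\geq a\sum\deg|f|^2-b\|f\|_m^2$ with $a>0$. No such inequality holds under \eqref{e:poly}. Indeed, let $v_n:=\sum_{B_n}\deg$. Testing with $\bone_{B_n}$ would give $v_{n+1}-v_n\geq av_n-b\,\#B_n\geq av_n/2$ for large $n$. This is impossible, because $v_n\leq(\#B_{n+1})^2$ grows polynomially.
\end{remark}

\begin{thebibliography}{KLW}

\bibitem[AS]{AS} A.~Adriani and A.~G.~Setti, \emph{Inner-outer curvatures, Ricci-Ollivier curvature and volume growth of graphs}, arXiv:2009.12814.

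\bibitem[BHJ]{BHJ} F.~Bauer, B.~Hua and J.~Jost, \emph{The dual Cheeger constant and spectra of infinite graphs}, Adv. Math. 251 (2014), 147--194.

\bibitem[Bh]{Bh} R.~Bhatia, \emph{Matrix Analysis}, Graduate Texts in Mathematics 169, Springer, 1997.

\bibitem[BG]{BG} M.~Bonnefont and S.~Gol\'enia, \emph{Essential spectrum and Weyl asymptotics for discrete Laplacians}, Ann. Fac. Sci. Toulouse Math. (6) 24 (2015), 563--624. Statements and numbering refer to arXiv:1406.5391, June 2014.

\bibitem[BGK]{BGK} M.~Bonnefont, S.~Gol\'enia and M.~Keller, \emph{Eigenvalue asymptotics for Schr\"odinger operators on sparse graphs}, Ann. Inst. Fourier 65 (2015), 1969--1998.

\bibitem[BK]{BK} J.~Breuer and M.~Keller, \emph{Spectral analysis of certain spherically homogeneous graphs}, Oper. Matrices 7 (2013), 825--847.

\bibitem[Ch]{Ch} S.~Y.~Cheng, \emph{Eigenvalue comparison theorems and its geometric applications}, Math. Z. 143 (1975), 289--297.

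\bibitem[EEH]{EEH} D.~E.~Edmunds, W.~D.~Evans and D.~J.~Harris, \emph{Approximation numbers of certain Volterra integral operators}, J. London Math. Soc. (2) 37 (1988), 471--489.

\bibitem[Go]{Go} S.~Gol\'enia, \emph{Hardy inequality and asymptotic eigenvalue distribution for discrete Laplacians}, J. Funct. Anal. 266 (2014), 2662--2688.

\bibitem[KLW]{KLW} M.~Keller, D.~Lenz and R.~K.~Wojciechowski, \emph{Volume growth, spectrum and stochastic completeness of infinite graphs}, Math. Z. 274 (2013), 905--932.

\bibitem[KMP]{KMP} M.~Keller, F.~M\"unch and F.~Pogorzelski, \emph{Geometry and spectrum of rapidly branching graphs}, arXiv:1411.1992.

\bibitem[Ne]{Ne} E.~Nelson, \emph{The distinguished boundary of the unit operator ball}, Proc. Amer. Math. Soc. 12 (1961), 994--995.

\bibitem[RS]{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

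\bibitem[Sc]{Sc} A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem[Ur]{Ur} H.~Urakawa, \emph{Eigenvalue comparison theorems of the discrete Laplacians for a graph}, Geom. Dedicata 74 (1999), 95--112.

\end{thebibliography}

\end{document}
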